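# Lower hump first: a one-page proof of the Merge Dominator Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Merge Dominator Lemma of Bodlaender, Jaffke and Telle says that any two integer sequences have a merge that dominates all their merges, and that this merge can be found in linear time. We prove it from the definitions with a single exchange argument, without typical sequences. The same exchange gives a short proof of the dominant-schedule theorem of Jin, Purohit, Svitkina, Vee and Wang, and extends it to submodular costs. We also rederive the quadratic-time algorithms for the cutwidth and modified cutwidth of series parallel digraphs.

## 1. Introduction

Sequences are finite, nonempty and real-valued. Arithmetic operations and comparisons take unit time. We write $pq$ for concatenation. For sequences of equal length, $+$ and $\le$ are taken entrywise.

An *extension* of a sequence is obtained by replacing each entry by one or more consecutive copies of it. We say that $p$ *dominates* $q$, written $p\preceq q$, if $p$ and $q$ have extensions $p^*$ and $q^*$ of equal length with $p^*\le q^*$.

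A *merge* of $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_n)$ is a sum $x+y$, where $x$ and $y$ are extensions of $a$ and $b$ of equal length. A merge is *non-diagonal* if it lists the values $a_i+b_j$ along a path from $(1,1)$ to $(m,n)$ in which every step increases exactly one index by one.

The following is the main theorem of [3], in the stronger, non-diagonal form that is proved there for integer sequences.

**Theorem 1 (Merge Dominator Lemma).** *Any two sequences $a$ and $b$, of lengths $m$ and $n$, have a non-diagonal merge that dominates every merge of $a$ and $b$. This merge and its path can be computed in time $O(m+n)$.*

### Previous work

Bodlaender, Jaffke and Telle [3] first compute the typical sequences of $a$ and $b$ in linear time. They then use a Split Lemma and two Chop Lemmas, which rest on further lemmas about corner paths in a matrix. Finally they remove diagonal steps and lift the result back to $a$ and $b$. Their proof also imports several lemmas of Bodlaender and Kloks [4].

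Jin, Purohit, Svitkina, Vee and Wang [7] proved that every vertex-weighted acyclic digraph has a topological order whose sequence of prefix sums dominates that of every other topological order. Applied to two disjoint paths, and combined with the removal of diagonal steps, this gives the existence part of Theorem 1. Their proof develops a calculus of partial schedules and constructs the order with linearly many calls to a peak-minimising oracle.

The weaker problem of minimising only the *maximum entry* of a merge is much older. Abdel-Wahab and Kameda [1, 2] solve it by decomposing each sequence into "humps" that appear in a standard order, and then applying a clustering lemma and an interchange lemma; see [9, §2] for an account. Liu [10] and Kayaaslan et al. [8] use related methods, with a one-sided form of domination, for trees and series parallel graphs. The same problem arises as the Fréchet distance of separated curves on a line, where greedy advances to successive prefix minima are used [5, 6].

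### What is new

The greedy rule below is a variant of the rules in [1, 6], and we borrow the word "hump" from the scheduling literature, with a simpler meaning. Our contribution is the proof that the rule yields full domination.

The proof justifies only the first move of the algorithm, by one explicit alignment (Lemma 2). Induction does the rest. It needs no normal form for sequences, no splitting lemma, no ordering property of successive humps and no separate treatment of diagonal steps. Section 2 contains the whole proof, including the running time, and uses no outside result.

The other two sections are not needed for Theorem 1. Section 3 uses the same alignment to prove the theorem of [7] and to extend it from sums of weights to submodular functions. Section 4 derives the algorithmic applications in [3], for which we claim no new time bounds.

## 2. Proof of Theorem 1

Domination is clearly preserved when both sequences are reversed, and when the same sequence is prepended to both.

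It is also transitive [4], by the following *gluing* observation. Suppose that two rectangular tables each have a row that is an extension of $q$. Duplicate columns until each entry of $q$ has equally many copies in the two rows. The rows are now equal, so the tables can be stacked along them. Gluing witnesses for $p\preceq q$ and $q\preceq r$ gives a witness for $p\preceq r$.

**Lemma 2.** *Let $p=(p_1,\dots,p_k)$, and let $q'\le q$ be sequences of length $N$. Suppose that there is an index $u$ such that $q_u\ge\max p$ and $q_i\ge p_1$ for all $i<u$. Then $pq'\preceq q$.*

*Proof.* Take the least such $u$. Then $q_i<\max p\le q_u$ for $i<u$, so $q'_i\le q_u$ for all $i\le u$. The rows of the table

$$
\begin{array}{ccc|cccccc|ccc}
p_1&\cdots&p_1 & p_1&\cdots&p_k& q'_1&\cdots&q'_u & q'_{u+1}&\cdots&q'_N\\
q_1&\cdots&q_{u-1} & q_u&\cdots&q_u& q_u&\cdots&q_u & q_{u+1}&\cdots&q_N
\end{array}
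$$

are extensions of $pq'$ and $q$, and each top entry is at most the entry below it. ∎

### The algorithm

Let $k\ge1$ be least with $a_{k+1}\le a_1$. Call $(a_1,\dots,a_k)$ the *hump* of $a$, and let $a'=(a_{k+1},\dots,a_m)$ be the rest of $a$. The *height* of the hump is

$$h(a)=\max(a_1,\dots,a_k)-a_1 .$$

If there is no such $k$, then $a$ has no hump and we put $h(a)=\infty$. Directly from the definition:

> $(*)$ In any extension of $a$, an entry smaller than $a_1$ can occur only after an entry equal to $a_1+h(a)$.

When $h(a)=\infty$, this says that no entry is smaller than $a_1$.

Define $g(a,b)$ by the first rule that applies.

1. If $m=n=1$, then $g(a,b)=(a_1+b_1)$.
2. If $a$ or $b$ has a hump, *take the lower hump first*. That is, if $h(a)\le h(b)$, then
$$g(a,b)=(a_1+b_1,\dots,a_k+b_1)\;g(a',b).$$
If $h(b)<h(a)$, do the same with the roles of $a$ and $b$ exchanged.
3. Otherwise, reverse both sequences, apply $g$, and reverse the result.

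### Termination and running time

When rule 3 applies, both sequences begin with their minimum. After the reversal they end with their minimum, and this remains true as humps are removed. A sequence of length at least two that ends with its minimum has a hump. So rule 3 is used at most once. Since rule 2 shortens a sequence, the recursion terminates.

Rule 2 follows the path $(1,1),\dots,(k,1)$ and continues from $(k+1,1)$. Hence $g(a,b)$ is a non-diagonal merge, and the algorithm also produces its path.

Store the current hump and height of each sequence, and scan a sequence for its hump again only when that sequence changes. A successful scan reads $k+1$ entries, of which $k$ are later removed by rule 2. Each sequence has at most one unsuccessful scan before the reversal and at most one after it. The total time is therefore $O(m+n)$.

### Domination

We show that $g(a,b)\preceq q$ for every merge $q=x+y$ of $a$ and $b$, by induction on the number of recursive calls. Under rule 1, $q$ is an extension of $g(a,b)$. Under rule 3, the claim follows by reversal.

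Under rule 2, assume by symmetry that $h:=h(a)\le h(b)$. By subtracting constants, assume also that $a_1=b_1=0$. Let $p=(a_1,\dots,a_k)$ be the hump of $a$. Then $p_1=0$, $\max p=h$ and $g(a,b)=p\,g(a',b)$.

Obtain $x'$ from $x$ by overwriting the initial part that extends $p$ with copies of $a_{k+1}$. Then $x'$ is an extension of $a'$. Also $x'\le x$, because $a_{k+1}\le a_1\le a_i$ for $i\le k$. So $q'=x'+y$ is a merge of $a'$ and $b$, and $q'\le q$.

Let $u$ be the first index with $\max(x_u,y_u)\ge h$. It exists because $h$ occurs in $x$. By $(*)$, applied to both $a$ and $b$, we have $x_i\ge0$ and $y_i\ge0$ for all $i\le u$. Hence $q_u\ge h$, and $q_i\ge0$ for all $i<u$. The induction hypothesis and Lemma 2 now give

$$g(a,b)=p\,g(a',b)\ \preceq\ pq'\ \preceq\ q .$$

This proves Theorem 1. ∎

**Example.** Let $a=(0,3,-1,2)$ and $b=(0,1,0,5,1)$. The algorithm takes the hump $(0,1)$ of $b$ and then the hump $(0,3)$ of $a$. The remaining sequences $(-1,2)$ and $(0,5,1)$ have no humps, and their reversals yield $(3,0,4,-1)$. Thus $g(a,b)=(0,1,0,3,-1,4,0,3)$.

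## 3. The same exchange for submodular costs

Let $G$ be an acyclic digraph on a finite vertex set $V$. An *ideal* is a subset of $V$ that contains all predecessors of its members. Ideals are closed under union and intersection. A real function $f$ on the ideals is *submodular* if

$$f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)\qquad\text{for all ideals }X,Y.$$

The *profile* of a topological order $v_1,\dots,v_n$ is the sequence of values $f(\{v_1,\dots,v_i\})$ for $i=0,\dots,n$.

**Theorem 3.** *If $f$ is submodular, then $G$ has a topological order whose profile dominates the profile of every topological order.*

The case $f(X)=\sum_{v\in X}w_v$, with real weights $w_v$, is the existence theorem of [7]. The uncrossing step below is in the spirit of arguments used by Tamaki [12] and Nagamochi [11] for layouts of bounded width.

*Proof.* We use induction on $|V|$; the case $V=\emptyset$ is trivial. Reversing all arcs and replacing $f(X)$ by $f(V\setminus X)$ preserves submodularity and reverses all profiles. So we may assume that $f(V)\le f(\emptyset)$.

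An *excursion* is a chain of ideals $\emptyset=X_0\subset\dots\subset X_k$ that grows by one vertex at each step, with $k\ge1$ and $f(X_k)\le f(\emptyset)$. Its *peak* is $\max_i f(X_i)$, which is always attained at some $i<k$. The prefixes of any topological order form an excursion.

Choose an excursion with the least peak $H$ and, subject to this, the least $k$. Put $X=X_k$ and $p=(f(X_0),\dots,f(X_{k-1}))$, so that $\max p=H$. We claim that

$$f(X)\le f(Y)\qquad\text{for every ideal }Y\subseteq X. \tag{1}$$

Suppose not, and let $Y$ minimise $f$ among the ideals contained in $X$. Then $f(Y)<f(X)\le f(\emptyset)$, so $\emptyset\ne Y\ne X$. For every $i$,

$$f(X_i\cap Y)\le f(X_i)+f(Y)-f(X_i\cup Y)\le f(X_i)\le H .$$

After repetitions are deleted, the sets $X_i\cap Y$ form a shorter excursion with peak at most $H$. This contradiction proves (1).

Apply the induction hypothesis to $G-X$ and the submodular function $S\mapsto f(S\cup X)$, and let $d$ be the resulting dominating profile. Then $pd$ is the profile of a topological order of $G$.

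Let $Q_0,\dots,Q_n$ be the prefixes of any topological order of $G$. Put $q_i=f(Q_i)$ and $q'_i=f(Q_i\cup X)$. The sequence $q'$ is an extension of a profile of $G-X$, so $d\preceq q'$. By submodularity and (1),

$$q'_i\le q_i+f(X)-f(Q_i\cap X)\le q_i .$$

Let $j\ge1$ be least with $q_j\le q_0$. Then $Q_0,\dots,Q_j$ is an excursion, so $q_u\ge H$ for some $u<j$. All entries before $q_u$ are at least $q_0=f(\emptyset)$, which is the first entry of $p$. Lemma 2 applies, and $pd\preceq pq'\preceq q$. ∎

## 4. Width parameters of series parallel digraphs

A *series parallel digraph* (SPD) has a source $s$ and a sink $t$; its other vertices are *inner*. It is either a single arc $st$, or is obtained from two disjoint SPDs by one of two operations:

- *Series composition* identifies the sink of the first with the source of the second.
- *Parallel composition* identifies the two sources and identifies the two sinks.

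Every topological order of an SPD starts with $s$ and ends with $t$. We use one outside result: a binary tree of compositions that builds a given SPD can be found in time linear in its number of vertices and arcs [13].

Give the arcs nonnegative weights. The *cut sequence* of a topological order $v_1,\dots,v_n$ has as its $i$th entry, for $1\le i<n$, the total weight of the arcs leaving $\{v_1,\dots,v_i\}$. Its maximum is the *weighted cutwidth* of the order, or the *cutwidth* if all weights are 1. The *modified cutwidth* of the order is the maximum over $i$ of the number of arcs $v_jv_l$ with $j<i<l$. For a digraph, each parameter is the minimum over its topological orders.

**Corollary 4 ([3]).** *For an SPD with $n$ vertices and arc set $A$, the weighted cutwidth and the modified cutwidth can be computed, together with optimal orders, in time $O(n^2+|A|)$.*

The term $|A|$ is the cost of reading the input, and matters only if there are parallel arcs.

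*Proof.* **Weighted cutwidth.** At each node of the composition tree we compute an order whose cut sequence dominates all cut sequences of the SPD at that node. This suffices, since $p\preceq q$ implies $\max p\le\max q$. A single arc has only one order. At an internal node, let $a$ and $b$ be the sequences computed for the two children.

At a series node, the cut sequences are exactly the concatenations $\tilde a\tilde b$ of cut sequences of the children. Placing witnesses for $a\preceq\tilde a$ and $b\preceq\tilde b$ side by side shows that $ab$ dominates them all.

At a parallel node, the orders are exactly those obtained by choosing an order for each child and interleaving their inner vertices. Suppose that the chosen orders have cut sequences $\tilde a$ and $\tilde b$. The cut after $s$, the first $i-1$ inner vertices of one child and the first $j-1$ of the other has weight $\tilde a_i+\tilde b_j$. So the interleavings give exactly the non-diagonal merges of $\tilde a$ and $\tilde b$. In particular, the path of $g(a,b)$ gives an order with cut sequence $g(a,b)$.

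Now let $q=\tilde x+\tilde y$ be any merge of $\tilde a$ and $\tilde b$. Take the table with rows $\tilde x$ and $\tilde y$, and glue to it witnesses for $a\preceq\tilde a$ and $b\preceq\tilde b$. The two new rows $x$ and $y$ are extensions of $a$ and $b$, and $x+y$ is entrywise at most an extension of $q$. By Theorem 1, $g(a,b)\preceq x+y\preceq q$, as required.

For the running time, store each cut sequence with an additive offset. A parallel node with a two-vertex child only changes the offset of the other child's sequence, and costs $O(1)$. There are $n-2$ series nodes, one for each inner vertex. Every remaining parallel node has a series node in both of its subtrees, so there are fewer than $n$ of them. Each of these $O(n)$ nodes costs $O(n)$.

**Modified cutwidth.** We use the reduction from [3]. If $n=2$, the answer is 0. Otherwise put $W=|A|+1$ and give every arc weight 1. Replace each inner vertex $v$ by an arc $v^-v^+$ of weight $W$, where $v^-$ takes the incoming arcs of $v$ and $v^+$ takes the outgoing arcs. This inserts one arc at each series composition, so the result is an SPD with $2n-2$ vertices.

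The orders in which every $v^+$ immediately follows $v^-$ correspond to the orders of the original digraph. If the original order has modified cutwidth $\mu$, then the new order has weighted cutwidth $W+\mu<2W$. Indeed, the cut between $v^-$ and $v^+$ has weight $W$ plus the number of arcs passing over $v$, and every cut not of this form has weight less than $W$.

In any other order, an end of one arc of weight $W$ lies strictly between the ends of another. Some cut then contains both arcs, and has weight at least $2W$. Hence an order of minimum weighted cutwidth in the new SPD gives an order of minimum modified cutwidth in the original one. ∎
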